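\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Anc}{\operatorname{Anc}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\subd}{\mathsf{subd}}
\newcommand{\fhtd}{\mathsf{fhtd}}
\newcommand{\adpw}{\mathsf{adpw}}
\newcommand{\subpw}{\mathsf{subpw}}
\newcommand{\fhpw}{\mathsf{fhpw}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Pre}{\operatorname{Pre}}

\title{Submodular Depth is Polynomial in Adaptive Depth:\\
A Dichotomy for Factorised Formulas of Unbounded Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
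\maketitle

\begin{abstract}
We show that the submodular depth ($\subd$) of a hypergraph is polynomially bounded in its adaptive depth ($\add$). This is the tree-depth counterpart of a theorem of Marx [JACM 2013], and it answers a question of Schoell and Vinall-Smeeth. More precisely, if no induced path in the primal graph of $H$ has more than $t$ vertices, then
\[
 \subd(H)=O\bigl(\adpw(H)\,(1+\log t)^3\bigr),
 \qquad\text{and hence}\qquad
 \subd(H)=O\bigl(\add(H)^4\bigr),
\]
where $\adpw$ is adaptive path-width. As a consequence, the answers to a class of join queries of arbitrary arity have f-representations of fixed-parameter polynomial size exactly when the class has bounded adaptive depth. No complexity assumption is needed. We also construct acyclic hypergraphs of submodular depth at most three and unbounded fractional hyperpath-width. This separates the adaptive measures from the fractional ones for both depth and path-width.
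\end{abstract}

\section{Introduction}

We study succinct representations of the set $\Hom(A,B)$ of homomorphisms between two relational structures. In database terms, $A$ is a join query, $B$ is a database, and $\Hom(A,B)$ is the query answer. Olteanu and Z\'avodn\'y~\cite{OZ} proposed to store this set as an expression built from single values by unions and Cartesian products. If subexpressions may be shared, the expression is a circuit, or \emph{d-representation}. Otherwise it is a formula, or \emph{f-representation}. We ask which classes of queries have formulas of size $f(A)\,\lVert B\rVert^{O(1)}$.

For circuits, the corresponding question has been answered in terms of the hypergraph $H_A$ of the query. The criterion is bounded submodular width~\cite{BV}. Upper bounds naturally involve submodular width, since a database determines a polymatroid through the entropies of its answer set. Hard instances are most easily built from modular functions, which lead to adaptive width~\cite{Marx11}. Marx~\cite{Marx13} proved that the first width is at most of the order of the fourth power of the second. He also showed that both can be bounded while fractional hypertree width is unbounded~\cite{Marx11}.

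Schoell and Vinall-Smeeth~\cite{SV} recently began a systematic study of weaker formats. For queries of bounded arity, they show that tree-depth governs formulas and path-width governs read-once branching programs. For unbounded arity they introduce adaptive, submodular and fractional versions of both parameters, which satisfy
\[
 \add(H)\le\subd(H)\le\fhtd(H),\qquad
 \adpw(H)\le\subpw(H)\le\fhpw(H).
\]
They leave open whether Marx's comparison and Marx's separation carry over to these two hierarchies~\cite[Section~2]{SV}.

The comparison does not follow from the one for width. A tree decomposition pays for one separator at a time, whereas an elimination forest pays for all separators along a branch. There may be arbitrarily many of these, each of tiny cost, and the same hyperedge may meet all of them. Our main theorem shows that the comparison holds nonetheless, with the same exponent.

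\begin{theorem}\label{thm:main}
There is a universal constant $c$ with the following property. If no induced path in the primal graph of a hypergraph $H$ has more than $t$ vertices, then
\[
 \subd(H)\le c\,\adpw(H)\,(1+\log t)^3 .
\]
Consequently, $\subd(H)=O(\add(H)^4)$ for every hypergraph $H$.
\end{theorem}

The proof applies the minimax theorem twice. The first application turns adaptive path-width into a spreading metric with a small fractional edge cover. We round this metric to an elimination forest that is cheap for an average vertex. The second application gives a random forest that is cheap in expectation for every vertex. The main step is then to extract one forest that is cheap for all vertices at once, with a loss that does not depend on their number.

\paragraph{1) A dichotomy for formulas.}
The optimal exponent of $\lVert B\rVert$ lies between adaptive and submodular depth. Theorem~\ref{thm:main} therefore determines it up to a polynomial and identifies the tractable classes.

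\begin{theorem}\label{thm:dichotomy}
For every class $\mathcal A$ of finite relational structures, the following are equivalent.
\begin{enumerate}[label=(\roman*),nosep]
\item There are a function $f$ and a constant $c$ such that every nonempty set $\Hom(A,B)$ with $A\in\mathcal A$ has a formula of size at most $f(A)\lVert B\rVert^{c}$.
\item $\mathcal A$ has bounded adaptive depth.
\item $\mathcal A$ has bounded submodular depth.
\item $\mathcal A$ has bounded adaptive path-width, and the induced paths in its primal graphs have bounded length.
\end{enumerate}
\end{theorem}

\paragraph{2) Adaptivity is necessary.}
One cannot replace these measures by fractional hypertree-depth, which fixes one forest for all databases. A single family of examples gives the separation for both hierarchies.

\begin{theorem}\label{thm:separation}
For every $m\ge1$ there is an $\alpha$-acyclic hypergraph $H_m$ with
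\[
 \subpw(H_m)\le\subd(H_m)\le3
 \qquad\text{and}\qquad
 \fhtd(H_m)\ge\fhpw(H_m)\ge m .
\]
\end{theorem}

\paragraph{Regarding path-width.}
These results settle the question of~\cite{SV} completely for depth, and they settle its separation part for path-width. For the remaining part, Theorem~\ref{thm:main} gives only $\subpw(H)=O(\adpw(H)(1+\log t)^3)$. We do not know whether the dependence on $t$ can be removed there.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} defines the width measures. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Sections~\ref{sec:formulas} and~\ref{sec:separation} prove Theorems~\ref{thm:dichotomy} and~\ref{thm:separation}. Section~\ref{sec:related} compares our arguments with earlier ones, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm and $r^+$ for $\max\{r,0\}$. For a function $f$ on vertices, $f(X)=\sum_{v\in X}f(v)$.

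\subsection{Structures, Hypergraphs and Formulas}

A hypergraph $H=(V,E)$ is finite and nonempty, its edges are nonempty, and they cover $V$. Its \emph{primal graph} $G$ joins distinct vertices that share an edge. Adjacency, paths and components always refer to $G$. For $X\subseteq V$, let $\partial X$ be the set of vertices outside $X$ with a neighbour in $X$. A \emph{component of $X$} is the vertex set of a component of $G[X]$.

For a structure $A$, the edges of $H_A$ are the sets of entries of the tuples of $A$. We assume that every element of $A$ occurs in a tuple, and we apply width measures to $A$ through $H_A$. The number of tuples of $B$ is $\lVert B\rVert$.

A \emph{formula} is a rooted tree in which every node computes a set of assignments to a set of variables. A leaf $v\mapsto a$ computes one assignment to one variable. A $\cup$-node takes the union of children with equal variable sets. A $\times$-node takes the product of children with pairwise disjoint variable sets. The \emph{size} is the number of nodes.

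\subsection{Elimination Forests and Width Functions}

An \emph{elimination forest} of $H$ is a rooted forest $F$ on $V$ in which, of any two adjacent vertices, one is an ancestor of the other. Let $\Anc_F(z)$ be the set of ancestors of $z$, including $z$. Every edge of $H$ lies in some $\Anc_F(z)$. Every nonempty connected set has a \emph{top}, a member that is an ancestor of all its members.

A \emph{path decomposition} is a sequence of bags such that every edge lies in a bag and the bags containing any given vertex are consecutive. The bags meeting a connected set are then consecutive as well. For a monotone set function $b$, put
\[
 \depth_b(H)=\min_F\max_{z\in V}b(\Anc_F(z)),
\]
and let $\operatorname{pw}_b(H)$ be the minimum over path decompositions of the largest value of $b$ on a bag. Listing the root-to-leaf paths of $F$ in depth-first order shows that $\operatorname{pw}_b(H)\le\depth_b(H)$.

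A \emph{polymatroid} is a monotone submodular function $b:2^V\to\R_{\ge0}$ with $b(\emptyset)=0$. It is \emph{edge-dominated} if $b(e)\le1$ for all $e\in E$. Let $\mathcal M$ be the polytope of weightings $\mu:V\to\R_{\ge0}$ with $\mu(e)\le1$ for all $e\in E$. Let $\rho^*(X)=\max_{\mu\in\mathcal M}\mu(X)$ be the fractional edge-cover number. Define
\[
 \add(H)=\sup_{\mu\in\mathcal M}\depth_\mu(H),\qquad
 \subd(H)=\sup_b\depth_b(H),\qquad
 \fhtd(H)=\depth_{\rho^*}(H),
\]
where $b$ ranges over edge-dominated polymatroids. Replacing $\depth$ by $\operatorname{pw}$ gives $\adpw$, $\subpw$ and $\fhpw$.

The depth measures are defined in~\cite{SV} through the inflationary tree decompositions of~\cite{FKZ}, whose bags grow from the root to the leaves. The definitions agree. The sets $\Anc_F(z)$, below an empty root bag, form such a decomposition. Conversely, ordering the vertices by the highest bag containing them gives a forest in which every $\Anc_F(z)$ lies in a bag.

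\subsection{Polymatroids and Local Weights}

Write $b(X\mid Y)=b(X\cup Y)-b(Y)$. This is a polymatroid in $X$, and it does not increase when $Y$ grows. We use the following form of Shearer's inequality.

\begin{lemma}\label{lem:shearer}
Let $f$ be a polymatroid. If a random set $W$ contains each element of a set $D$ with probability at least $p>0$, then $f(D)\le\E f(W)/p$.
\end{lemma}

\begin{proof}
Order $D$ and let $f_u$ be the value of $u$ conditioned on its predecessors. Then $\sum_{u\in D}f_u=f(D)$, and submodularity gives $f(W)\ge\sum_{u\in W\cap D}f_u$. Take expectations.
\end{proof}

Following Marx~\cite[Section~5]{Marx13}, we charge a vertex only relative to its earlier neighbours. The \emph{local weight} of $u$ in an elimination forest $F$ is
\[
 w_F(u)=b\bigl(\{u\}\mid\{v: v\text{ is a proper ancestor of }u\text{ adjacent to }u\}\bigr).
\]
Listing a set from the top of $F$ downwards and applying the chain rule gives the next lemma.

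\begin{lemma}\label{lem:local}
Suppose that, for every $u\in X$, all proper ancestors of $u$ adjacent to $u$ lie in $X\cup Y$. Then $b(X\mid Y)\le w_F(X)$.
\end{lemma}

\section{Spreading Metrics and Submodular Depth}\label{sec:main}

Throughout this section, fix $H$, an edge-dominated polymatroid $b$, and the maximum number $t$ of vertices on an induced path. Put
\[
 k=\adpw(H),\qquad \lambda=1+\lceil\log t\rceil .
\]
We will repeatedly use that every path contains, on a subset of its vertices, a path with the same ends and at most $t$ vertices.

Adaptive path-width gives a different decomposition for each weighting in $\mathcal M$, and the maximum over bags prevents us from averaging these decompositions. We therefore first replace the maximum by an average over a probability measure $\nu$ on $V$, which makes the cost linear. Section~\ref{sec:metric} uses this to obtain a spreading metric. Section~\ref{sec:average} rounds the metric to a forest of small average cost. Section~\ref{sec:rounding} returns from the average to the maximum.

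\subsection{Adaptive Path-Width and Spreading Metrics}\label{sec:metric}

The next lemma produces a spreading metric in the sense of~\cite{ENRS}. Its first step, minimax against $\mathcal M$ followed by fractional-cover duality, is the one Lanzinger~\cite{Lanzinger} uses for balanced separators.

\begin{lemma}\label{lem:metric}
For every probability measure $\nu$ on $V$ there are $x:V\to[0,1]$ and $y:E\to\R_{\ge0}$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item $\sum_e y_e\le k$, and $\nu(u)\le x(u)\le\sum_{e\ni u}y_e$ for all $u\in V$;
\item for all $z\in V$ and $r>0$, the vertices joined to $z$ by a path $Q$ with $x(V(Q))\le r$ have total measure at most $4r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a path decomposition $\mathcal P$, let $\beta(v)$ be the first bag containing $v$, and let $x_{\mathcal P}(u)=\nu\{v:u\in\beta(v)\}$. Only finitely many vectors $x_{\mathcal P}$ occur. For each $\mu\in\mathcal M$, some $\mathcal P$ satisfies
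\[
 \sum_u\mu(u)x_{\mathcal P}(u)=\sum_v\nu(v)\,\mu(\beta(v))\le k .
\]
By minimax, a convex combination $x$ of the vectors $x_{\mathcal P}$ has $\sum_u\mu(u)x(u)\le k$ for all $\mu\in\mathcal M$. Linear programming duality gives $y$. Since $u\in\beta(u)$, we have $x(u)\ge\nu(u)$. This proves (i).

Let $Z$ be the set in (ii), and fix a witnessing path $Q_v$ for each $v\in Z$. Consider any $\mathcal P$. If $\beta(v')$ lies weakly between $\beta(z)$ and $\beta(v)$, then it meets $Q_v$. Thus $x_{\mathcal P}(V(Q_v))$ is at least the measure of all such $v'$. Split $Z$ into $Z_1$ and $Z_2$ according to whether $\beta(v)$ comes strictly after $\beta(z)$. Of any two vertices in the same part, one lies weakly between $z$ and the other. Hence
\[
 \sum_{v\in Z}\nu(v)\,x_{\mathcal P}(V(Q_v))\ge\frac{\nu(Z_1)^2+\nu(Z_2)^2}{2}\ge\frac{\nu(Z)^2}{4}.
\]
Averaging over $\mathcal P$ gives $r\,\nu(Z)\ge\nu(Z)^2/4$.
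\end{proof}

\subsection{Forests of Small Average Cost}\label{sec:average}

We will halve the measure of every component in each round. Two standard tools let us do this by cutting around only $t$ centres. The first is the Gy\'arf\'as path argument.

\begin{lemma}[\cite{Gyarfas}; see \cite{CPPT} for this form]\label{lem:gyarfas}
Every connected graph with nonnegative vertex weights has an induced path such that, after deleting the path and all its neighbours, every component has at most half of the total weight.
\end{lemma}

The second is the random partition of C\u alinescu, Karloff and Rabani. All balls are closed, and a set is \emph{split} if it meets two parts.

\begin{lemma}[after \cite{CKR}]\label{lem:ckr}
Let $(C,d)$ be a finite pseudometric space, let $Q\subseteq C$ have at most $t$ points, and let $r>0$. There is a random partition of $C$ into inner parts and one possibly empty outer part with the following properties. Each inner part lies within distance $2r$ of one point of $Q$. The outer part has no point within distance $r$ of $Q$. Points at distance zero are never separated. Every ball of radius $\rho$ is split with probability at most $2\lambda\rho/r$.
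\end{lemma}

\begin{proof}
Choose $R\in[r,2r]$ and an order of $Q$ uniformly and independently. Assign each point to the first $q\in Q$ within distance $R$, and to the outer part if there is none. Only the last property needs proof. If the ball of radius $\rho$ around $u$ is split, there is a first $q$ with $d(u,q)\le R+\rho$, and this $q$ has $d(u,q)>R-\rho$. Moreover, $q$ precedes every other point of $Q$ that is at least as close to $u$. For the $i$th closest point of $Q$, these two events have joint probability at most $2\rho/(ri)$. Finally, $\sum_{i\le t}1/i\le\lambda$.
\end{proof}

The number of rounds is not bounded in terms of $k$ and $t$. To sum their costs, we group the vertices by length and arrange that a vertex is deleted only after its neighbours in longer groups. The capacity of a hyperedge is then divided among the groups, and each group takes part in only $\lambda$ rounds.

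\begin{proposition}\label{prop:average}
For every probability measure $\nu$ on $V$ there is an elimination forest $F$ with
\[
 \sum_{z\in V}\nu(z)\,w_F(\Anc_F(z))\le384\,\lambda^2k .
\]
\end{proposition}

\begin{proof}
There are finitely many forests, so by continuity we may assume that $\nu$ has full support. Take $x,y$ from Lemma~\ref{lem:metric}. The classes $V_i=\{u:2^{-i-1}<x(u)\le2^{-i}\}$, for $i\ge0$, partition $V$. Write $V_{<i}=V_0\cup\dots\cup V_{i-1}$.

\smallskip\textit{Construction.}
We delete vertices in rounds $j=0,1,\dots$, and write $r=r_j=2^{-j}$. At the start of round $j$, all of $V_{<j}$ will have been deleted, and each component of the remaining set will have measure at most $32r$. This holds for $j=0$.

Let $C$ be such a component. For $u\in C\cap V_i$, put $\ell(u)=2^{-i}$ if $i<j+\lambda$, and $\ell(u)=0$ otherwise. In the second case $x(u)\le r/t$. Give each edge $uv$ of $G[C]$ the length $\max\{\ell(u),\ell(v)\}$, and let $d$ be the shortest-path pseudometric. Apply Lemma~\ref{lem:gyarfas} to $G[C]$ and $\nu$. Then apply Lemma~\ref{lem:ckr}, with $Q$ the vertex set of the resulting path. Delete from $C$
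\begin{itemize}[nosep]
\item all vertices of $V_j$, and
\item every $u$ with $\ell(u)>0$ for which the ball of radius $2\ell(u)$ around $u$ is split.
\end{itemize}
Arrange these vertices in a chain by increasing class index, above the trees later built for the remaining components of $C$. The process ends with an elimination forest $F$. Let $S_j$ be the set of all vertices deleted in round $j$.

\smallskip\textit{The invariant.}
If adjacent vertices lie in different parts, then they have positive distance, and one with the larger value of $\ell$ is deleted. So every remaining component of $C$ lies in one part. Edges have length at most $r$, so the outer part avoids $Q$ and its neighbours. Components in the outer part therefore have measure at most $\nu(C)/2\le16r$.

Now let $z$ lie in an inner part with centre $q$. Some path from $q$ to $z$ has length at most $2r$, so the values of $\ell$ on it sum to at most $3r$. Pass to a path with at most $t$ of its vertices. The vertices with $\ell=0$ add at most $r$ to its $x$-weight, which is thus at most $4r$. By Lemma~\ref{lem:metric}(ii), the part has measure at most $16r$. This proves the invariant for round $j+1$.

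\smallskip\textit{The cost of a round.}
The set $S_j$ meets only the classes $V_i$ with $j\le i<j+\lambda$. Let $u\in S_j\cap V_i$, and let $v\in V_{<i}$ be a neighbour of $u$ that is still present at the start of round $j$. Then $i>j$, so the ball around $u$ is split. We have $d(u,v)\le\ell(v)$ and $2\ell(u)\le\ell(v)$. The ball of radius $2\ell(v)$ around $v$ therefore contains the ball around $u$, and $v\in S_j$. Hence all neighbours of $u$ in $V_{<i}$ are ancestors of $u$. For every $e\in E$, the chain rule now gives
\[
 w_F(e\cap S_j\cap V_i)\le c_{e,i}:=b(e\cap V_i\mid e\cap V_{<i}).
\]

Condition on the earlier rounds. The remaining vertices of $e\cap V_i$ lie in one component and have pairwise distance at most $2^{-i}$. If $i>j$, one of them can be deleted only if the ball of radius $3\cdot2^{-i}$ around a fixed one is split. So $e\cap S_j\cap V_i$ is nonempty with probability at most $6\lambda2^{-i}/r_j$. This bound is trivial for $i=j$. Every $u\in V_i$ has $\sum_{e\ni u}y_e>2^{-i-1}$, and therefore
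\[
 \E\,w_F(S_j\cap V_i)\le2^{i+1}\sum_ey_e\,\E\,w_F(e\cap S_j\cap V_i)
 \le\frac{12\lambda}{r_j}\sum_ey_e\,c_{e,i}.
\]

\smallskip\textit{The total cost.}
A vertex deleted in round $j$ has all its descendants in its component at that round, so they have measure at most $32r_j$. Each class takes part in at most $\lambda$ rounds, and $\sum_ic_{e,i}=b(e)\le1$. Thus
\[
 \E\sum_z\nu(z)\,w_F(\Anc_F(z))\le\sum_j32r_j\,\E\,w_F(S_j)
 \le384\lambda^2\sum_ey_e\le384\lambda^2k .
\]
Some outcome attains this bound.
\end{proof}

\subsection{Rounding Random Forests}\label{sec:rounding}

By minimax, Proposition~\ref{prop:average} gives a random forest in which every vertex is cheap in expectation. A single sample may still be expensive for some vertex, and a union bound would introduce a dependence on $|V|$. We avoid this by using the random forest only as a guide.

For the rest of the section, let $(F,w)$ be a random pair with finitely many outcomes. Here $F$ is an elimination forest, and $w:V\to\R_{>0}$ satisfies $w\ge w_F$. For vertices $z,u$ and a nonempty connected set $C$, define
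\[
 a_z(u)=\E\bigl[w(u)\,\mathbf 1_{u\in\Anc_F(z)}\bigr],\qquad
 \Phi(C)=\max_{z\in C}a_z(C).
\]
We want to delete a cheap set that decreases $\Phi$ in every component. For this we need a portion of the cost that nearly all vertices of $C$ have in common. An \emph{anchor} of $C$ is a nonzero function $\sigma:C\to\R_{\ge0}$ with
\[
 \sum_{u\in C}(\sigma(u)-a_z(u))^+\le\sigma(C)/4\qquad\text{for all }z\in C .
\]
Its \emph{mass} is $\sigma(C)$. Anchors exist: take $\sigma(u)=\E[w(u)\mathbf 1_{u\text{ is the top of }C}]$. Their mass is at most $4\Phi(C)/3$. By compactness there is an anchor of maximum mass, and we denote this mass by $\delta(C)$. For any $\sigma:C\to\R_{\ge0}$ and $z\in C'\subseteq C$,
\begin{equation}\label{eq:gain}
 a_z(C')\le\Phi(C)-\sigma(C\setminus C')+\sum_{u\in C}(\sigma(u)-a_z(u))^+ .
\end{equation}

The following lemma is the core of the proof. At a cost proportional to the mass of an anchor, we either make progress in a component or double the mass of its anchor.

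\begin{lemma}\label{lem:step}
Let $C$ be connected, with an anchor $\sigma$ of mass $\delta$. There is a set $U\subseteq C$ with $b(U\mid\partial C)\le c_1\lambda\delta$ such that every component $C'$ of $C\setminus U$ satisfies
\[
 \Phi(C')\le\Phi(C)-\delta/4\qquad\text{or}\qquad\delta(C')\ge2\delta .
\]
Here $c_1$ is a universal constant.
\end{lemma}

\begin{proof}
Call a connected subset of $C$ \emph{heavy} if its $\sigma$-mass exceeds $\delta/2$. By~\eqref{eq:gain}, every component that is not heavy satisfies the first alternative. So we only need to control the heavy component, if there is one. Put $\Delta=4\delta$.

\smallskip\textit{Finding a robust set.}
Start with $C_0=C$ and $U_0=\emptyset$. Suppose there is $W\subseteq C_0$ with $b(W\mid\partial C_0)\le\Delta$ such that all components of $C_0\setminus W$ have mass at most $\sigma(C_0)-\delta/32$. Add $W$ to $U_0$, replace $C_0$ by the heavy component of $C_0\setminus W$, and repeat. There are at most $16$ steps, and $\partial C_0\subseteq\partial C\cup U_0$ throughout. Hence $b(U_0\mid\partial C)\le16\Delta$. If no heavy component remains at some step, take $U=U_0$.

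Otherwise we reach a heavy set $C_0$ with the following property. For every $W\subseteq C_0$ with $b(W\mid\partial C_0)\le\Delta$, some component of $C_0\setminus W$ misses less than $\delta/32$ of the mass of $C_0$. This component is unique, and we call it \emph{large}.

\smallskip\textit{Following the guide.}
Fix an outcome $(F,w)$. Put $X_1=C_0$, and let $u_i$ be the top of $X_i$. As long as $w(\{u_1,\dots,u_i\})\le\Delta$, let $X_{i+1}$ be the large component of $C_0\setminus\{u_1,\dots,u_i\}$.

To see that this is well defined, note that a proper ancestor of $u_i$ cannot lie in $X_i$. If it is adjacent to $u_i$, it therefore lies in $\partial X_i\subseteq\partial C_0\cup\{u_1,\dots,u_{i-1}\}$. Lemma~\ref{lem:local} gives $b(\{u_1,\dots,u_i\}\mid\partial C_0)\le\Delta$, so the large component exists.

The sets $X_i$ are nonempty and strictly decreasing. Hence there is a first $m$ with $w(\{u_1,\dots,u_m\})>\Delta$. Put $P=\{u_1,\dots,u_{m-1}\}$ and $X=X_m$. Let $\tau$ equal $w$ on $P$, equal $\Delta-w(P)$ on $u_m$, and vanish elsewhere. The random triple $(P,X,\tau)$ has these properties.
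\begin{enumerate}[label=(\alph*),nosep]
\item $X$ is a component of $C_0\setminus P$, and $\sigma(C_0\setminus X)<\delta/32$.
\item For $u\in P$, all proper ancestors adjacent to $u$ lie in $P\cup\partial C_0$. Also $b(P\mid\partial C_0)\le w(P)\le\Delta$.
\item $0\le\tau\le w$ and $\tau(C_0)=\Delta$. For every $z\in X$, the support of $\tau$ lies in $\Anc_F(z)$.
\end{enumerate}

For $v\in C_0$, let $g(v)=\Pr[v\in X]$ and $p(v)=\Pr[v\in P]$. Define
\[
 Y=\{v:g(v)\ge\tfrac{15}{16}\},\qquad
 Z=\{v:g(v)<\tfrac78\},\qquad
 D=\{v\in C_0\setminus Y:p(v)\ge\tfrac1{16t}\}.
\]
Our aim is to keep $Z$ out of the heavy component. By (a), $\sum_{v\in C_0}\sigma(v)(1-g(v))\le\delta/32$. So $\sigma(C_0\setminus Y)\le\delta/2$, and every heavy subset of $C_0$ meets $Y$.

Moreover, every path from $Y$ to $Z$ in $G[C_0]$ meets $D$. Indeed, we may assume that the path has at most $t$ vertices. For adjacent $v,v'\in C_0$, property (a) gives $g(v')\ge g(v)-p(v')$. The values of $p$ after the last vertex of $Y$ therefore sum to more than $1/16$, and one of these vertices lies in $D$.

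Deleting all of $D$ could cost about $t\Delta$. We first delete $O(\lambda)$ samples of $P$, and show that the part of $D$ that still matters has become cheap.

\smallskip\textit{Two batches of samples.}
Let $M=2048\lambda$. Take $2M$ independent copies $(P_i,X^{(i)})$ of $(P,X)$. From the first batch, define
\[
 U_1=\bigcup_{i\le M}P_i,\qquad I=\bigcap_{i\le M}X^{(i)},\qquad S=U_1\cup\partial C_0 .
\]
The second batch is used only in the analysis. Let $U_2=\bigcup_{i>M}P_i$. Let $J$ be the set of vertices that lie in at least $61M/64$ of the sets $X^{(i)}$ with $i>M$. Put $R=I\setminus(J\cup U_2)$.

Two adjacent vertices of $C_0\setminus(U_1\cup U_2)$ lie in exactly the same sets $X^{(i)}$. Hence $\partial R\subseteq S\cup U_2$. We also have
\begin{equation}\label{eq:prob}
 \Pr[v\in R]\le1/t\quad(v\in C_0),\qquad
 \Pr[v\in J]\le1/2\quad(v\in D).
\end{equation}
Indeed, if $g(v)\le31/32$, then $\Pr[v\in I]\le e^{-M/32}\le e^{-\lambda}$. If $g(v)>31/32$, then Hoeffding's inequality gives $\Pr[v\notin J]\le e^{-2M/64^2}=e^{-\lambda}$. For $v\in D$ we have $g(v)<60/64$, and the same inequality gives $\Pr[v\in J]\le e^{-\lambda}$. Finally, $e^{-\lambda}\le\min\{1/t,1/2\}$.

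Fix both batches and take a fresh outcome of the guide, with its set $P$. By (b), a proper ancestor adjacent to a vertex of $P\cap R$ lies in $P\cap R$ or in $\partial R$. Lemma~\ref{lem:local} thus gives $b(P\cap R\mid S\cup U_2)\le w(P\cap R)$. Every vertex of $D\cap R$ lies in $P\cap R$ with probability at least $1/(16t)$. By Lemma~\ref{lem:shearer},
\[
 b(D\cap R\mid S\cup U_2)\le16t\sum_{v\in R}\E\bigl[w(v)\mathbf 1_{v\in P}\bigr].
\]
Averaging over the batches and using~\eqref{eq:prob} and $w(P)\le\Delta$, we obtain
\begin{equation}\label{eq:remainder}
 \E\,b(D\cap R\mid S\cup U_2)\le16\Delta .
\end{equation}

Now fix only the first batch. A vertex of $(D\cap I)\setminus J$ lies in $U_2\cup(D\cap R)$. By~\eqref{eq:prob}, this random set contains each vertex of $D\cap I$ with probability at least $1/2$. Since $b(U_2\mid S)\le M\Delta$, Lemma~\ref{lem:shearer} gives
\[
 b(D\cap I\mid S)\le2M\Delta+2\,\E\bigl[b(D\cap R\mid S\cup U_2)\bigm|\text{first batch}\bigr].
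\]
By~\eqref{eq:remainder}, some first batch has $b(D\cap I\mid S)\le(2M+32)\Delta$. Fix it and set
\[
 U=U_0\cup U_1\cup(D\cap I).
\]
Then $b(U\mid\partial C)\le(3M+48)\Delta\le c_1\lambda\delta$ for $c_1=25000$.

\smallskip\textit{The heavy component.}
Let $C'$ be a heavy component of $C\setminus U$. It lies in $C_0$. For each $i\le M$, it avoids $P_i$ and meets $X^{(i)}$ by (a), so it lies in $X^{(i)}$. Thus $C'\subseteq I$, and $C'$ avoids $D$. Since $C'$ is connected and meets $Y$, it avoids $Z$.

Let $\sigma'=\E\tau$, which has mass $4\delta$. For $z\in C'$, property (c) gives $a_z(u)\ge\E[\tau(u)\mathbf 1_{z\in X}]$. Therefore
\[
 \sum_{u\in C}(\sigma'(u)-a_z(u))^+\le\Delta\,(1-g(z))\le\delta/2 .
\]
If $\sigma'(C')\ge2\delta$, then the restriction of $\sigma'$ to $C'$ is an anchor, and $\delta(C')\ge2\delta$. Otherwise $\sigma'(C\setminus C')>2\delta$, and~\eqref{eq:gain} gives $\Phi(C')\le\Phi(C)-3\delta/2$.
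\end{proof}

The two alternatives combine into a single potential.

\begin{proposition}\label{prop:rounding}
We have $\depth_b(H)\le8c_1\lambda\max_{z\in V}\E\,w(\Anc_F(z))$.
\end{proposition}

\begin{proof}
Put $L=8c_1\lambda$. We show by induction on $|C|$ that, for every connected $C$, the graph $G[C]$ has an elimination tree $T$ with
\[
 b(\Anc_T(z)\mid\partial C)\le L\bigl(\Phi(C)-\delta(C)/8\bigr)\qquad\text{for all }z\in C .
\]
Applying this to the components of $V$ proves the proposition.

Apply Lemma~\ref{lem:step} to an anchor of mass $\delta=\delta(C)$. The set $U$ is nonempty, since $C'=C$ satisfies neither alternative. Every component $C'$ of $C\setminus U$ has $\Phi(C')\le\Phi(C)$. In both alternatives, therefore,
\[
 \Phi(C')-\delta(C')/8\le\Phi(C)-\delta/4 .
\]
Place $U$ as a chain above the trees given by induction. Since $\partial C'\subseteq U\cup\partial C$, a vertex of $C'$ has cost at most $L\delta/8+L(\Phi(C)-\delta/4)$, as required. A vertex of $U$ has cost at most $L\delta/8$. This also suffices, because $\delta\le4\Phi(C)/3$.
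\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:average} and minimax, there is a random elimination forest $F$ with $\E\,w_F(\Anc_F(z))\le384\lambda^2k$ for every $z$. Apply Proposition~\ref{prop:rounding} with $w=w_F+\varepsilon$, and let $\varepsilon$ tend to zero. This gives $\depth_b(H)=O(\lambda^3k)$ for every edge-dominated polymatroid $b$, which is the first bound.

For the second, give weight $1/2$ to the vertices of an induced path on $t$ vertices. A hyperedge contains at most two of them, so this weighting lies in $\mathcal M$. In any elimination forest, take the top of the path and continue in the longer remaining subpath. This finds a chain with at least $\log(t+1)$ vertices of the path. Hence $\add(H)\ge\frac12\log(t+1)$, and $\lambda=O(\add(H))$. Since $k\le\add(H)$, the second bound follows.
\end{proof}

\section{Consequences for Factorised Representations}\label{sec:formulas}

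Let $s(A)$ be the infimum of all $s\ge0$ such that every nonempty $\Hom(A,B)$ has a formula of size $O(\lVert B\rVert^s)$, where the constant may depend on $A$ and $s$. The next proposition belongs to the framework of~\cite{OZ,BV,SV}, and we claim no novelty for it. We prove it so that the dichotomy is self-contained. The upper bound uses a decomposition into nearly uniform parts, as in~\cite{ANSTV,Marx13}. The lower bound uses random instances without large products, as in~\cite{BV}.

\begin{proposition}\label{prop:formulas}
Every structure $A$ satisfies $\add(H_A)\le s(A)\le\subd(H_A)$.
\end{proposition}

\begin{proof}
Write $H_A=(V,E)$ and $n=|V|$. For a set $\Omega$ of assignments, let $\Omega_X$ be its projection to $X$.

\smallskip\textit{Upper bound.}
Let $N=\max\{2,\lVert B\rVert\}$ and $\varepsilon>0$, and put $\eta=\varepsilon/(n2^n)$. Given a nonempty $\Omega'\subseteq\Hom(A,B)$, choose a nonempty $\Omega\subseteq\Omega'$ maximising $|\Omega|\prod_{X\subseteq V}|\Omega_X|^{-\eta}$. Every projection has at most $N^n$ elements, so $|\Omega|\ge N^{-\varepsilon}|\Omega'|$.

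Take the uniform distribution on $\Omega$, and let $\operatorname{Ent}(X)$ be the entropy of its projection to $X$. Rank the $M=|\Omega_X|$ values by decreasing probability. By maximality, the first $m$ values have total probability at most $(m/M)^\eta$. Hence the random rank $\mathbf r$ satisfies $\Pr[\log(M/\mathbf r)\ge u]\le2^{-\eta u}$ for $u\ge0$. A value of rank $m$ has probability at most $1/m$, so
\[
 \operatorname{Ent}(X)\ge\E\log\mathbf r\ge\log|\Omega_X|-2/\eta .
\]
The function $\operatorname{Ent}/\log N$ is an edge-dominated polymatroid. Therefore some elimination forest $F$ has $|\Omega_{\Anc_F(z)}|\le2^{2/\eta}N^{\subd(H_A)}$ for all $z$.

For a vertex $z$ and a projected assignment to its proper ancestors, take the union over all values $a$ extending it within $\Omega_{\Anc_F(z)}$. The term for $a$ is the product of $z\mapsto a$ with the formulas built recursively for the children of $z$. The product over the roots of $F$ is a formula of size $O(\sum_z|\Omega_{\Anc_F(z)}|)$. It computes all maps whose restriction to each $\Anc_F(z)$ lies in $\Omega_{\Anc_F(z)}$. These include $\Omega$. They are all homomorphisms, since every edge lies in some $\Anc_F(z)$.

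Repeat with $\Omega'$ the set of homomorphisms not yet covered. After at most $1+nN^\varepsilon\ln N$ steps, all are covered. The union of the resulting formulas has size $O(N^{\subd(H_A)+2\varepsilon})$.

\smallskip\textit{Lower bound.}
Fix $\mu\in\mathcal M$ and a large integer $N$. Take disjoint domains $D_v$ of size $\lceil N^{\mu(v)}\rceil$. For $e\in E$, let $T_e$ contain each element of $\prod_{v\in e}D_v$ independently with probability $1/2$. There are at most $2^nN$ such elements. Let $\Omega$ be the set of $h\in\prod_vD_v$ with $h|_e\in T_e$ for all $e$.

With probability at least $2^{-|E|-1}$, we have $|\Omega|\ge2^{-|E|-1}\prod_v|D_v|$. Put $q=\lceil3\log(2^nN)\rceil$. Call $T_e$ \emph{bad} if it contains the product of two sets of $q$ assignments on complementary nonempty parts of $e$. Some $T_e$ is bad with probability at most $|E|2^n(2^nN)^{2q}2^{-q^2}=o(1)$. Fix an outcome in which $\Omega$ is this large and no $T_e$ is bad.

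For each tuple $\mathbf a\in R^A$ with set of entries $e$, and each $h\in T_e$, put $h(\mathbf a)$ into $R^B$. Then $\lVert B\rVert=O(N)$, and $\Omega$ consists of the homomorphisms that map each $v$ into $D_v$. Given a formula for $\Hom(A,B)$, replace each leaf $v\mapsto a$ with $a\notin D_v$ by the empty set and simplify. Then make all products binary. The result computes $\Omega$ and has no more leaves than before.

A \emph{parse tree} contains the root, one child of each of its $\cup$-nodes, and both children of each of its $\times$-nodes. It has one leaf $\ell_v$ for each variable $v$, and it produces one output. Let $\Out(g)$ be the set of outputs of parse trees containing the node $g$. Let $\Fix(g)$ be the set of variables taking fewer than $q$ values on $\Out(g)$. This set grows along root-to-leaf paths, and $v\in\Fix(\ell_v)$.

Suppose that $u$ and $v$ share an edge $e$ and lie below different children of a $\times$-node $g$. Then $\Out(g)$ is the product of a set of assignments to the variables of one child and a set of assignments to all other variables. Since $T_e$ is not bad, $u$ or $v$ belongs to $\Fix(g)$.

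Fix a parse tree. Let $\gamma(v)$ be the highest node on the path to $\ell_v$ with $v\in\Fix(\gamma(v))$. For adjacent $u,v$, the previous paragraph applies at the lowest common ancestor of $\ell_u$ and $\ell_v$. It shows that one of $\gamma(u),\gamma(v)$ is an ancestor of the other or equal to it. Ordering the variables by $\gamma$, with ties arranged in chains, thus gives an elimination forest $F$. It satisfies $\Anc_F(v)\subseteq\Fix(\ell_v)$. So some leaf $\ell$ of the parse tree has $\mu(\Fix(\ell))\ge\depth_\mu(H_A)$, and consequently
\[
 |\Out(\ell)|\le q^nN^{-\depth_\mu(H_A)}\prod_v|D_v| .
\]
The sets $\Out(\ell)$ of such leaves cover $\Omega$. The formula therefore has at least $2^{-|E|-1}q^{-n}N^{\depth_\mu(H_A)}$ leaves. As $q=O(\log N)$, we obtain $s(A)\ge\depth_\mu(H_A)$ for every $\mu\in\mathcal M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Proposition~\ref{prop:formulas} gives (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(i). The inequalities $\adpw(H)\le\add(H)$ and $\log(t+1)\le2\add(H)$ give (ii)$\Rightarrow$(iv). Theorem~\ref{thm:main} gives (iv)$\Rightarrow$(iii).
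\end{proof}

\section{Separating the Fractional Measures}\label{sec:separation}

The example has three symmetric branches at every level. In any fixed path decomposition, one branch must carry a vertex from the others. Once the polymatroid is known, however, we can ensure that a branch only carries vertices that are no more expensive than its own root.

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
The vertices of $H_m$ are the nonempty words over $\{1,2,3\}$ of length at most $m$. Let $\Pre(v)$ be the set of nonempty prefixes of $v$, including $v$ itself if it is nonempty. For each word $v$ of length less than $m$, including the empty word, take the edge
\[
 e_v=\Pre(v)\cup\{v1,v2,v3\}.
\]
The prefix tree of these words is a join tree, so $H_m$ is $\alpha$-acyclic. Two distinct words are adjacent exactly when they are siblings or one is a prefix of the other.

\smallskip\textit{Submodular depth.}
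Let $b$ be an edge-dominated polymatroid. For each $v$, arrange $v1,v2,v3$ in a chain by increasing value of $b(\{vi\}\mid\Pre(v))$, cheapest on top. Attach the top of this chain as a child of $v$, or make it the root if $v$ is empty. The result is an elimination tree $F$. The set $\Anc_F(z)$ consists of the prefixes $vi$ of $z$ together with the siblings that precede them. By the chain rule and the choice of order,
\[
 b(\Anc_F(z))\le\sum_{vi\in\Pre(z)}3\,b(\{vi\}\mid\Pre(v))=3\,b(\Pre(z))\le3 .
\]

\smallskip\textit{Fractional hyperpath-width.}
We show by induction that every path decomposition of the primal graph has a bag containing $m$ pairwise nonadjacent vertices. Such a bag has $\rho^*\ge m$. The case $m=1$ is trivial.

For $m>1$, let $W_i$ be the set of words of length at least two starting with $i$. It induces the primal graph of $H_{m-1}$. Hence some bag $\beta_i$ contains $m-1$ pairwise nonadjacent vertices of $W_i$. By symmetry, assume that $\beta_2$ lies weakly between $\beta_1$ and $\beta_3$. The connected set $W_1\cup\{1,3\}\cup W_3$ meets $\beta_1$ and $\beta_3$, so it meets $\beta_2$. It has no neighbour in $W_2$, which supplies the $m$th vertex.
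\end{proof}

\section{Further Details on Related Work}\label{sec:related}

\paragraph{Comparisons between hypergraph widths.}
Marx's comparison of submodular and adaptive width~\cite{Marx13} passes through a single highly connected set. Such a set cannot detect depth, as paths already show. We use two devices from his proof: local weights, and the grouping of vertices into dyadic classes by fractional length. Lanzinger~\cite{Lanzinger} bounds the cost of fractional balanced separators by adaptive width through minimax, and deduces bounds on fractional hypertree width. In Lemma~\ref{lem:metric} we apply this exchange of quantifiers to entire decompositions, so that one fractional cover serves all scales. Lanzinger, Merkl and Suciu~\cite{LMS} show that adaptive and submodular width can differ even on graphs.

\paragraph{Tree-depth and path-width of graphs.}
Hatzel et al.~\cite{HJMPUW} proved that a graph of path-width less than $a$ with no path on $2^{h}$ vertices has tree-depth $O(ah)$. The first bound of Theorem~\ref{thm:main} is a hypergraph statement of the same kind. It needs only induced paths to be short, and it passes from modular to submodular costs, at the price of a higher power of the logarithm. Recursive substitutions similar to that of Section~\ref{sec:separation} have been used to separate the clique-bounded and independence-bounded versions of path-width and tree-depth~\cite{BDLMZ}.

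\section{Conclusion}\label{sec:conclusion}

We proved that submodular depth is at most of the order of the fourth power of adaptive depth. Bounded adaptive depth therefore characterises the join queries with f-representations of fixed-parameter polynomial size. This condition is strictly more general than bounded fractional hypertree-depth, even for acyclic queries.

\subsection{Open Problems}

\paragraph{Path-width.}
Is $\subpw(H)$ bounded by a function of $\adpw(H)$ alone? Our forests keep every earlier separator, so they must pay for long paths. A proof for path-width would have to order the components so that most separators can be released again.

\paragraph{The exponent.}
One factor of $\log t$ in Theorem~\ref{thm:main} is necessary, as paths show. The other two come from the random partition and from the sampling in Lemma~\ref{lem:step}. Removing them would give $\subd(H)=O(\add(H)^2)$. Does a near-linear bound hold?

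\end{document}
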